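# Time-Global Regularity of the Navier–Stokes System with Hyper-Dissipation: A Short Proof of a Derivative-Ratio Criterion, and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grujić and Xu state a regularity criterion for the hyper-dissipative Navier–Stokes system. It bounds the ratio of derivatives of orders $k$ and $2k$, taken along one direction, over a finite range of indices. The constant in the bound and the range are left implicit. We prove the criterion for all $d\ge3$ and $\beta>1$, with every constant below $\frac12$ and an explicit range. The proof uses only local analyticity, the energy inequality and Kolmogorov's inequality.

We do not prove the criterion for an arbitrary constant, which is the form used in their application to self-similar blow-up. We show that for any constant above $1$, that form is equivalent to unconditional global regularity. For arbitrary constants we prove a version with $k=1$.

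## 1. Introduction

The hyper-dissipative (HD) Navier–Stokes (NS) system on $\mathbb R^d$, $d\ge3$, is
$$\partial_tu+(-\Delta)^\beta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(\cdot,0)=u_0, \tag{1.1}$$
where $\beta>1$. Throughout, $u_0\in L^2\cap L^\infty$ is divergence-free and $T^*$ is the lifespan of the classical solution. We write $\|\cdot\|$ for the $L^\infty$-norm, maximized over components, and set
$$M(t)=\max\Big\{2,\ \sup_{s\le t}\|u(s)\|\Big\}.$$

The scaling $u\mapsto\lambda^{2\beta-1}u(\lambda x,\lambda^{2\beta}t)$ preserves the energy when $\beta=\frac{d+2}4$. Global regularity at and above this exponent goes back to Lions [13]. Tao [16] and Barbato, Morandin and Romito [2] gained a logarithm. For $1<\beta<\frac{d+2}4$ the problem for (1.1) is, to our knowledge, open.

Building on their theory of sparseness [9], Grujić and Xu [10] proposed a criterion for this range. Fix $T>0$. For a unit vector $\nu$ and an integer $k\ge1$, their condition [10, (4.1)] reads
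$$\frac{\|\partial_\nu^ku_\alpha(t)\|^{\frac1{k+1}}}{\|\partial_\nu^{2k}u_\alpha(t)\|^{\frac1{2k+1}}}\le c_*\max\Big\{(T-t)^{-a_k},\ \|\partial_\nu^{2k}u(t)\|^{\frac{2a_k}{2k+1}}\Big\} \tag{1.2}$$
for all components $u_\alpha(t)\not\equiv0$, where
$$a_k=\frac{\beta-1}{2k+1}-\frac{(2\beta-1)(d-2)}{4(2k+1)^2}.$$
Here $c_*$ collects the constants hidden in their symbol $\approx_\eta$.

Their main theorem [10, Theorem 4.1] asserts that $T^*>T$ if, at each time, (1.2) holds for some $\nu$ on a finite range of $k$ depending on $\beta$ and on $\|u\|$. The argument follows ascending and descending chains of derivatives through complexified local solutions and harmonic measure estimates. Farhat and Grujić [6] and Phiri [15] give shorter arguments for special blow-up profiles.

The statement in [10] specifies neither $c_*$ nor the range. Our main result, Theorem 4.1, proves it for every $c_*<\frac12$ on the range
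$$\ell\le k\le(\ell M(t))^N.$$
Here $N$ is explicit and $\ell=\ell(t)\ge1$ is arbitrary. The exponents in (1.2), the single time-dependent direction and the full set of pairs $(d,\beta)$ are retained. The ranges in [10, Section 2] start at $\ell\gtrsim\log\|u\|$ and end at an index exponentially large in $\ell$. Taking $\ell\approx\log M(t)$ gives a range of that kind.

The restriction on $c_*$ is a real shortfall. The discussion in [10, Remark 1.4] corresponds to $c_*>\frac12$, and the exclusion of approximately self-similar blow-up [10, Theorem 1.1] uses an arbitrary constant. **Neither that form of the criterion nor that application is proved here.** The next theorem shows what such a proof would have to accomplish.

**Theorem 1.1.** *There are directions $\nu(t)$, with $\|\nabla u(t)\|\le C(d)\|\partial_{\nu(t)}u(t)\|$, for which the following hold.*

*(i) Let $c_*>1$. There is $L=L(d,\beta,c_*,T,u_0)$ such that (1.2) holds for all $0<t<\min\{T,T^*\}$ and all $k\ge L\log M(t)$.*

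*(ii) Suppose $T=T^*$ and $\|u(t)\|\le K(T-t)^{-\gamma}$, where $\frac12<\gamma<\frac\beta2$. There is $k_0=k_0(d,\beta,\gamma)$ such that, for every $c_*>0$ and every fixed $k\ge k_0$, (1.2) holds for all $t$ close to $T$.*

*(iii) Suppose in addition that $\gamma=1-\frac1{2\beta}$ and $\beta(8-d)\ge6$. Then (1.2) holds with one constant $c_*$ for all $k\ge1$ and all $0<t<T$.*

By (i), Theorem 4.1 for even one constant $c_*>1$ is equivalent to global regularity of (1.1) for all data. By (ii), a criterion with fixed large indices would exclude every blow-up of rate $\gamma<\beta/2$, after restarting the flow near $T$. This includes the scale-invariant (Type I) rate $1-\frac1{2\beta}$, which we do not know how to exclude. Theorem 1.1 does not show that these stronger statements are false.

For arbitrary $c_*$, Theorem 4.3 proves the criterion with $k=1$, along any direction that carries a fixed fraction of the gradient. It covers every super-critical pair $(d,\beta)$ except $d=3$, $\frac65\le\beta<\frac54$. Those are exactly the super-critical pairs to which (iii) applies.

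The idea behind Theorem 4.1 is as follows. Put $R_k=\|\partial_\nu^ku\|^{1/(k+1)}$. When $c_*<\frac12$, condition (1.2) makes $R_k$ more than double each time $k$ doubles, up to a total loss of a power of $M$. Analyticity allows only linear growth in $k$, and finite energy prevents the sequence from starting too low. These three facts are incompatible on a long range.

**Remark 1.2.** The closest precedent for this approach is the work of Albritton and Bradshaw [1]. For $\beta=1$, they removed harmonic measure from a sparseness criterion and examined what high derivatives add to the energy bound. Our use of record times adapts the escape times of [9, 10]. No result of [9] or [10] is used.

Section 2 recalls the local theory, and Section 3 bounds the chain of derivatives. Section 4 proves the two criteria, and Section 5 proves Theorem 1.1.

## 2. A Review of the Local Theory

Set $\sigma=\frac1{2\beta}$. Unless stated otherwise, $c$ and $C$ depend only on $d$ and $\beta$. Let $G_t$ be the kernel of $e^{-t(-\Delta)^\beta}$, and let $K_t$ be the kernel of $e^{-t(-\Delta)^\beta}\mathbb P\operatorname{div}$, where $\mathbb P$ is the Leray projector.

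We use the standard bounds
$$|G_1(x)|\le C(1+|x|)^{-d-2\beta},\qquad |m(D)G_1(x)|\le C_m(1+|x|)^{-d-s}.$$
Here $m$ is smooth away from the origin and homogeneous of degree $s>0$. Both follow by decomposing the symbol dyadically (cf. [14]). By scaling,
$$\|G_t\|_1\le C,\qquad \|\nabla G_t\|_1+\|K_t\|_1\le Ct^{-\sigma}, \tag{2.1}$$
$$\big\||x|G_t\big\|_1\le Ct^\sigma,\qquad \|G_t\|_{\frac d{d-1}}+\big\||x|\nabla^2G_t\big\|_1+\|\nabla^3(-\Delta)^{-1}G_t\|_1\le Ct^{-\sigma}. \tag{2.2}$$

The solution of (1.1) is the unique solution of
$$u(t)=G_t*u_0-\int_0^tK_{t-s}*(u\otimes u)(s)\,ds \tag{2.3}$$
that is bounded on compact subintervals of $[0,T^*)$. It belongs to $C((0,T^*);H^m)$ for every $m$ and satisfies $\|u(t)\|_2\le\|u_0\|_2$. If $T^*<\infty$, then $\|u(t)\|$ is unbounded as $t\to T^*$.

Kolmogorov's inequality [11] states that if $g$ and $g^{(n)}$ are bounded on $\mathbb R$, then $\|g^{(j)}\|\le\frac\pi2\|g\|^{1-j/n}\|g^{(n)}\|^{j/n}$ for $0<j<n$. Applied along lines to a scalar or vector function $f$, it gives
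$$\|\partial_\nu^jf\|\le2\|f\|^{1-j/n}\|\partial_\nu^nf\|^{j/n},\qquad 1\le j\le n. \tag{2.4}$$

The next lemma is a known type of analyticity estimate (cf. [5, 7]). The proof uses the subadditive-weight idea of Lemarié-Rieusset [12].

**Lemma 2.1.** *There are $c_0>0$ and $C_0\ge1$ with the following property. Suppose $\|u(s_0)\|\le M$, and put $\rho=c_0M^{-1/(2\beta-1)}$. Then $s_0+\rho^{2\beta}<T^*$, and for every unit vector $\nu$ and every $j\ge0$,*
$$\|\partial_\nu^ju(s_0+\rho^{2\beta})\|\le C_0M\,j!\,\rho^{-j}.$$

*Proof.* Take $s_0=0$ and define
$$|f|_r=\sum_{j\ge0}\frac{r^j}{j!}\|\partial_\nu^jf\|.$$
The Leibniz rule gives $|f\otimes g|_r\le|f|_r|g|_r$. The binomial formula gives
$$|H*f|_{r+r'}\le C\Big(\sum_{j\ge0}\frac{r^j}{j!}\|\partial_\nu^jH\|_1\Big)|f|_{r'}.$$

For $j\ge1$, $\partial_\nu^jG_t$ is the $j$-fold convolution of $\partial_\nu G_{t/j}$. Hence $\|\partial_\nu^jG_t\|_1\le(Cj^\sigma t^{-\sigma})^j$. The series $\sum_j(Cj^\sigma)^j/j!$ converges because $\sigma<1$. Since also $K_t=K_{t/2}*G_{t/2}$ and $t^\sigma\le(t-s)^\sigma+s^\sigma$, we obtain
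$$|G_t*u_0|_{t^\sigma}\le CM,\qquad |K_{t-s}*F|_{t^\sigma}\le C(t-s)^{-\sigma}|F|_{s^\sigma}.$$

Use the norm $\sup_{0<t\le\rho^{2\beta}}|u(t)|_{t^\sigma}$. The linear term in (2.3) is at most $CM$, and the bilinear term has operator norm at most $C\rho^{2\beta-1}=Cc_0^{2\beta-1}/M$. For small $c_0$, the contraction principle gives a solution of norm at most $C_0M$. By uniqueness it is $u$. ∎

## 3. The Chain of Derivatives at a Record Time

For fixed $t$ and $\nu$, write
$$R_j=\|\partial_\nu^ju(t)\|^{\frac1{j+1}},\qquad C^*_k=\max\{(T-t)^{-a_k},\,R_{2k}^{2a_k}\}.$$
The right side of (1.2) is $c_*C_k^*$, and $|a_k|\le\beta d/k$. Apply (1.2) to a component at which $\|\partial_\nu^ku(t)\|$ is attained. This gives
$$R_k\le c_*C_k^*R_{2k}, \tag{3.1}$$
which is the only consequence of (1.2) that we need.

**Lemma 3.1.** *Suppose $T^*\le T$. For every sufficiently large $M$ there is $t\in(0,T^*)$ with $M(t)=M$ such that, for all unit vectors $\nu$ and all $j\ge1$,*
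$$M^{-2\beta}\le T-t\le M,\qquad M^{-d}\le R_j\le jM^2.$$

*Proof.* Let $t$ be the first time at which $\|u(t)\|=M$, and take $\rho$ from Lemma 2.1. For large $M$ we have
$$M\ge\max\{T,C_0\},\qquad \rho\ge M^{-1},\qquad \rho^{2\beta}<T^*/2<t.$$
Lemma 2.1 with $s_0=t$ gives $T-t\ge\rho^{2\beta}\ge M^{-2\beta}$. With $s_0=t-\rho^{2\beta}$, it gives
$$\|\partial_e^ju(t)\|\le C_0\,j!\,M^{j+1}\quad\text{for every unit vector }e. \tag{3.2}$$
Hence $R_j\le jM^2$.

For the lower bound, put $\lambda=\|\partial_\nu u(t)\|$. This is positive because $u(t)$ is a nonzero $L^2$ function. Since $u(t)$ vanishes at infinity, some component has modulus $M$ at a point $x_0$. By (3.2) with $j=1$, its modulus is at least $M/2$ on the cylinder
$$\Big\{x_0+y+h\nu:\ y\perp\nu,\ |y|\le\frac1{4C_0M},\ |h|\le\frac M{4\lambda}\Big\}.$$
The energy inequality therefore gives $\|u_0\|_2^2\ge cM^{4-d}/\lambda$. For large $M$, this implies $\lambda\ge2M^{1-d}$. By (2.4),
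$$\|\partial_\nu^ju(t)\|\ge M\Big(\frac\lambda{2M}\Big)^j\ge M^{-dj},$$
so $R_j\ge M^{-d}$. ∎

## 4. Time-Global Regularity with Dissipation Degree $\beta>1$

We can now state the main theorem.

**Theorem 4.1.** *Let $d\ge3$, $\beta>1$, $T>0$ and $0<c_*<\frac12$. Set*
$$\delta=\log_2\frac1{2c_*},\qquad N=1+\frac{6\beta^2d^2+d+2}{\delta}.$$
*Let $u_0\in L^2\cap L^\infty$ be divergence-free. Suppose that for every $0<t<\min\{T,T^*\}$ there are a unit vector $\nu$ and an integer $\ell\ge1$ such that (1.2) holds for all $\ell\le k\le(\ell M(t))^N$. Then $T^*>T$, so the classical solution exists on $[0,T]$.*

*Proof.* Suppose $T^*\le T$. Take a large $M$ and the time $t$ from Lemma 3.1. Let $\nu$ and $\ell$ be given by the hypothesis at that time, and put $B=2\beta^2d^2$.

By Lemma 3.1, both $T-t$ and $R_{2k}^2$ lie between $(2kM)^{-2\beta d}$ and $(2kM)^{2\beta d}$. Since $|a_k|\le\beta d/k$,
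$$C_k^*\le(2kM)^{B/k}.$$
Using $\log(2k)\le\sqrt{2k}$, we find for large $M$ that
$$\sum_{k=\ell,2\ell,4\ell,\dots}\frac{\log(2kM)}k\le2\log M+5\le3\log M.$$
Thus any product of $C_k^*$ over distinct indices $k=2^i\ell$ is at most $M^{3B}$.

Let $n$ be the least integer with $2^n\ell>(\ell M)^N$. Apply (3.1) with $k=\ell,2\ell,\dots,2^{n-1}\ell$, and use Lemma 3.1 at both ends of the chain:
$$M^{-d}\le R_\ell\le c_*^nM^{3B}R_{2^n\ell}\le(2c_*)^n\,\ell M^{3B+2}=2^{-\delta n}\ell M^{3B+2}.$$
Since $2^n>(\ell M)^{N-1}$, it follows that
$$(\ell M)^{\delta(N-1)}<2^{\delta n}\le(\ell M)^{3B+d+2}.$$
The two outer exponents are equal by the choice of $N$, a contradiction. ∎

**Remark 4.2.** The proof shows that the hypothesis must fail whenever $\|u\|$ first reaches a large value. With other powers of $M$, it also works for $\beta=1$. Theorem 4.1 is therefore not evidence of a regularizing effect special to $\beta>1$.

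The number $\frac12$ is the limit of $(k!)^{\frac1{k+1}}/((2k)!)^{\frac1{2k+1}}$. So $c_*<\frac12$ corresponds to a constant below $1$ in the factorial normalization of [10, Remark 1.4]. We leave $\frac12\le c_*\le1$ undecided.

At the lowest index the constant can be arbitrary. Here the proof does use $\beta>1$.

**Theorem 4.3.** *Let $d\ge3$ and $\beta>1$ satisfy $\beta(8-d)<6$, and let $c_*,\kappa>0$. Suppose that for every $0<t<\min\{T,T^*\}$ there is a unit vector $\nu$ such that $\|\nabla u(t)\|\le\kappa\|\partial_\nu u(t)\|$ and (1.2) holds with $k=1$. Then $T^*>T$.*

We first need a smoothing estimate that does not involve $\|u\|$. Its proof freezes the drift along a trajectory, as in the Schauder theory of [4].

**Lemma 4.4.** *If $[t-1/A,t]\subset(0,T^*)$ and $\|\nabla u\|\le A$ on this interval, then $\|\nabla^2u(t)\|\le CA^{1+\sigma}$.*

*Proof.* Let $X(s)$ be the particle trajectory that reaches a given point $x_0$ at time $t$. Set
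$$v(x,s)=u(x+X(s),s)-u(X(s),s),\qquad w=\partial_jv.$$
Then $|v|\le CA|x|$ and $\|\nabla v\|\le A$. With summation over repeated indices,
$$\partial_sw+(-\Delta)^\beta w=-\partial_i(v_iw)-w\cdot\nabla v-\nabla\partial_j(-\Delta)^{-1}(\partial_iv_l\,\partial_lv_i).$$

Write Duhamel's formula from time $t-1/A$, differentiate once, and evaluate at $x=0$. Place all the outer derivatives on the kernel. The three source terms are then controlled by $\||x|\nabla^2G_{t-s}\|_1$, $\|\nabla G_{t-s}\|_1$ and $\|\nabla^3(-\Delta)^{-1}G_{t-s}\|_1$, respectively. By (2.1) and (2.2),
$$|\nabla w(0,t)|\le CA^{1+\sigma}+CA^2\int_{t-1/A}^t(t-s)^{-\sigma}\,ds\le CA^{1+\sigma}.$$
The left side is $|\nabla\partial_ju(x_0,t)|$, and $x_0$ and $j$ are arbitrary. ∎

*Proof of Theorem 4.3.* Constants may now depend on all the fixed data. Put $b=\frac{\beta-1}{6\beta}$ and $a=\max\{a_1,0\}$. A direct computation gives
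$$b-a_1=\frac{(2\beta-1)\big(6-\beta(8-d)\big)}{36\beta}. \tag{4.1}$$
Hence $a<b$, and we may fix $q>1$ with $qa<b$.

Suppose $T^*\le T$. The classical estimate $\frac d{dt}\|u\|_{H^m}\le C_m\|\nabla u\|\|u\|_{H^m}$ for integers $m>d/2$ (cf. [3]) shows that $\|\nabla u\|$ is not integrable near $T^*$. So there are times $t'\to T^*$ with $\|\nabla u(t')\|\ge(T^*-t')^{-1/q}$.

Let $A$ be the maximum of $\|\nabla u\|$ on $[T^*/2,t']$, attained at $t$. Then $A\to\infty$, $t\to T^*$, and $T-t\ge A^{-q}$. For large $A$, the hypothesis and Lemma 4.4 give
$$R_1\ge cA^{1/2},\qquad R_2\le CA^{(1+\sigma)/3}.$$
Averaging over unit balls gives $\|u(t)\|\le C(\|u_0\|_2+A)$. Then (2.4) gives $R_2^3\ge R_1^4/(4\|u(t)\|)\ge cA$, so $R_2\ge1$.

Since $2(1+\sigma)/3<1$, these bounds imply $C_1^*\le CA^{qa}$. Finally, $\frac12-\frac{1+\sigma}3=b$, so (3.1) yields
$$cA^b\le R_1/R_2\le CA^{qa}.$$
This is impossible for large $A$. ∎

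## 5. Larger Constants and Blow-Up at a Prescribed Rate

Let $\theta_k$ denote the largest value of the left side of (1.2) over the nonzero components. Put
$$\Gamma(t)=1+\|u_0\|_d+\int_0^t\|u(s)\|^2\,ds.$$
Theorem 1.1 rests on a bound that holds for every solution.

**Lemma 5.1.** *For every $t\in(0,T^*)$ there is a unit vector $\nu$ such that $\|\nabla u(t)\|\le C(d)\|\partial_\nu u(t)\|$ and*
$$\theta_k\le\big(C\Gamma(t)\big)^{\frac k{(k+1)(2k+1)}}\qquad\text{for all }k\ge1.$$

*Proof.* For each nonzero component, let $e_\alpha$ be the direction of $\nabla u_\alpha(t)$ at a point where its length is maximal. For small $c=c(d)$, the at most $d$ bands $\{|\nu\cdot e_\alpha|<c\}$ do not cover the unit sphere. Choose $\nu$ outside all of them. Then $\|\partial_\nu u_\alpha\|\ge c\|\nabla u_\alpha\|$ for every $\alpha$.

Fix a nonzero component $f=u_\alpha(t)$ and put $m_j=\|\partial_\nu^jf\|$. Convolving (2.3) with $G_h$ and using (2.1) and (2.2), we get $\|G_h*f\|\le Ch^{-\sigma}\Gamma(t)$ for all $h>0$. Also $\|f-G_h*f\|\le Ch^\sigma\|\nabla f\|$. Optimizing in $h$ gives
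$$m_0^2\le C\Gamma(t)\,m_1.$$

By (2.4), $m_{2k}\ge m_k^2/(4m_0)$ and $m_k\ge m_0(m_1/2m_0)^k$. Therefore
$$\frac{m_k^{2k+1}}{m_{2k}^{k+1}}\le\frac{(4m_0)^{k+1}}{m_k}\le\Big(\frac{32m_0^2}{m_1}\Big)^k\le\big(C\Gamma(t)\big)^k.$$
Taking the root of order $(k+1)(2k+1)$ proves the lemma. ∎

*Proof of Theorem 1.1.* Take $\nu(t)$ from Lemma 5.1. Constants may depend on the fixed data, but not on $k$ or $t$.

(i) Write $M=M(t)\ge2$. Since $\Gamma(t)\le CM^2$, the lemma gives $\theta_k\le M^{C/k}$. For $k$ above a threshold depending on $d$ and $\beta$, we have $a_k\ge0$, and so $C_k^*\ge(1+T)^{-\beta d/k}$. After enlarging $C$,
$$\theta_k/C_k^*\le M^{C/k}.$$
This is at most $c_*$ for $k\ge L\log M$, provided $L$ is large enough.

(ii) Here $\Gamma(t)\le C(T-t)^{1-2\gamma}$. Consequently,
$$\frac{\theta_k}{C_k^*}\le C(T-t)^{\varepsilon_k},\qquad \varepsilon_k=a_k-\frac{(2\gamma-1)k}{(k+1)(2k+1)}. \tag{5.1}$$
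As $k\to\infty$, $(2k+1)\varepsilon_k\to\beta-2\gamma>0$. For each large $k$, the right side of the inequality in (5.1) therefore tends to zero as $t\to T$.

(iii) The rate $\gamma=1-\frac1{2\beta}$ lies in $(\frac12,\frac\beta2)$ because $\beta>1$. For this rate,
$$(2k+1)^2\varepsilon_k=\frac{\beta-1}\beta\Big[(\beta-1)(2k+1)+\frac{2k+1}{k+1}\Big]-\frac{(2\beta-1)(d-2)}4,$$
which increases with $k$. By (4.1), $\varepsilon_1=a_1-b\ge0$ when $\beta(8-d)\ge6$. Hence $0\le\varepsilon_k\le\beta d$ for all $k\ge1$, and the ratio in (5.1) is bounded uniformly in $k$ and $t$. ∎

**Remark 5.2.** In [8], the criterion of [10] is quoted with the threshold $(T-t)^{-\frac{\beta-1}{2k+1}}$, an implicit constant and large $k$. Since $a_k<\frac{\beta-1}{2k+1}$, the proof of Theorem 1.1 applies to that threshold as well.
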